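\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{{\mathbb C}}\newcommand\ZZ{{\mathbb Z}}\newcommand\PP{{\mathbb P}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\Ho{\operatorname{H}}\newcommand\Gr{\operatorname{Gr}}
\newcommand\cB{{\mathcal B}}\newcommand\cH{{\mathcal H}}\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}\newcommand\cN{{\mathcal N}}\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\ggeq{\succcurlyeq}\newcommand\lleq{\preccurlyeq}
\newcommand\ext{{\textstyle\bigwedge}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Distributions on varieties with a torus action\\ and the Belkale-Kumar product}
\author{Claude}
\date{Autonomous unpublished manuscript}
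\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety whose tangent bundle is filtered by
distributions. For a complex flag variety $G/P$ with its homogeneous
distributions, Ressayre proved that the induced filtration of the cohomology
has the Belkale-Kumar ring as its graded ring.

We extend this theorem, in any characteristic, to every $X$ on which a torus
acts with finitely many fixed points and preserves the distributions. One
consequence is a version of the theorem for the equivariant cohomology of
$G/P$.

Over $\CC$, and for an arbitrary fixed locus, we express the filtered
cohomology of $X$ in terms of that of the fixed components. It follows that
the spectral sequence of the filtration degenerates if the fixed locus has
dimension at most one, and that the graded ring satisfies Poincar\'e duality
if it has dimension at most two. Both bounds are optimal.
\end{abstract}

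\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$.
This paper studies the filtration that a family of distributions on $X$ induces
on its cohomology ring.

\bigskip
\noindent{\bf The Belkale-Kumar product.}
Let $G$ be a complex semisimple group, and let $T\subset B\subset P$ be a
maximal torus, a Borel subgroup and a parabolic subgroup. The classes of the
Schubert varieties $X_w=\overline{BwP/P}$ multiply as
$[X_u][X_v]=\sum_w c_{uv}^w[X_w]$. Let $Z_L$ be the connected center of the
Levi subgroup $L\supset T$ of $P$, and let
$$
T_{P/P}G/P=V_1\oplus\cdots\oplus V_s
$$
be the decomposition into weight spaces for $Z_L$. Put
$T_w^i=V_i\cap T_{P/P}w^{-1}X_w$. The product $\odot_0$ of Belkale and Kumar
\cite{BK} keeps the coefficient $c_{uv}^w$ if
\begin{equation}\label{eq:BK}
\dim T_u^i+\dim T_v^i=\dim V_i+\dim T_w^i
\end{equation}
for $i=1,\dots,s$, and replaces it by zero otherwise
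\cite[Proposition~2.4]{RR}.

Suitable sums of the $V_i$ define homogeneous distributions on $G/P$, which
filter the de Rham complex. Ressayre \cite[Theorem~1]{Res} proved that the
resulting graded ring $\Gr\Ho^*(G/P,\CC)$ is isomorphic to
$(\Ho^*(G/P,\CC),\odot_0)$.

\bigskip
\noindent{\bf Motivations.}
The filtration is defined in \cite{Res} for any smooth complex variety with an
integrable family of distributions. The proof of the theorem, however, uses
Kostant's harmonic forms and applies only to $G/P$. Two questions are also left
open. The first is the behavior of the spectral sequence of the filtered de
Rham complex \cite[Section~4.2]{Res}. The second is whether the graded ring
satisfies Poincar\'e duality, which is taken as a hypothesis in
\cite[Section~4.4]{Res} in order to define fundamental classes. We remove the
homogeneity assumption from the theorem and treat both questions.

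\bigskip
\noindent{\bf Finitely many fixed points.}
Let $\Gamma$ be a partially ordered lattice. A {\it $\Gamma$-filtration} of $X$
is a decreasing family of subbundles $F^\alpha\Omega^1$, $\alpha\in\Gamma$, of
the cotangent bundle that locally comes from a grading (see
Section~\ref{sec:def}). It induces subbundles $F^\beta\Omega^p$ and graded
bundles $\Gr\Omega^p=\ext^p\Gr\Omega^1$.

Suppose that $\Gm$ acts on $X$ and preserves the filtration. An action of a
torus reduces to this case by the choice of a general one-parameter subgroup.
Assume first that there are finitely many fixed points. For a fixed point $x$,
let $X_x^+$ be its attracting cell, $c(x)$ the codimension of this cell, and
$$
\sigma_x=[\overline{X_x^+}]\ \in\ \cH(X):=\bigoplus_p\Ho^p(X,\Omega^p).
$$
These classes form a basis of $\cH(X)$. The conormal space of $X_x^+$ at $x$ is
filtered. Let $m_\alpha(x)$ be the dimension of its graded piece of degree
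$\alpha$, and put $\nu(x)=\sum_\alpha m_\alpha(x)\alpha$. Writing
$\sigma_x\sigma_y=\sum_zc_{xy}^z\sigma_z$, we define
\begin{equation}\label{eq:odot}
\sigma_x\odot\sigma_y=
\sum_{z\,:\ m_\alpha(z)=m_\alpha(x)+m_\alpha(y)\ \forall\alpha}c_{xy}^z\,\sigma_z .
\end{equation}

\begin{theo}\label{th:finite}
Let $X$ be a smooth projective variety over $k$ with a $\Gamma$-filtration.
Assume that $\Gm$ acts on $X$ with finitely many fixed points and preserves the
filtration.
\begin{enumerate}
\item For $q\neq p$, the groups $\Ho^q(X,F^\beta\Omega^p)$ and
$\Ho^q(X,\Gr\Omega^p)$ vanish. The space
$F^\beta\cH(X):=\bigoplus_p\Ho^p(X,F^\beta\Omega^p)$ embeds in $\cH(X)$, and the
$\sigma_x$ with $\nu(x)\ggeq\beta$ form a basis of it.
\item There are isomorphisms of algebras
$$
(\cH(X),\odot)\ \simeq\ \Gr\cH(X)\ \simeq\ \bigoplus_p\Ho^p(X,\ext^p\Gr\Omega^1).
$$
In particular, $\odot$ is associative and satisfies Poincar\'e duality.
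\item If $k=\CC$ and the filtration is integrable, then the filtered de Rham
algebra of $X$ is connected to the filtered algebra $\cH(X)$, with zero
differential, by filtered quasi-isomorphisms of algebras. In particular,
$\Gr\Ho^*(X,\CC)\simeq(\cH(X),\odot)$.
\end{enumerate}
\end{theo}

For $X=G/P$, the rule \eqref{eq:odot} is the rule \eqref{eq:BK}. Thus
Theorem~\ref{th:finite} contains Ressayre's theorem and extends it to all
characteristics. It also applies to Bott-Samelson varieties with their relative
tangent bundles. If $M$ is any smooth projective variety with a torus action
having finitely many fixed points, it applies to the contact structure of
$\PP(T^*M)$ and to the tautological distributions on the flag bundles of $TM$,
provided that the tangent weights at each fixed point of $M$ are distinct.

\bigskip
\noindent{\bf An equivariant Belkale-Kumar product.}
The extension to non-homogeneous varieties has a consequence for $G/P$ itself,
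obtained from the Borel construction. Let $G$ be complex and simple, and number
the $V_i$ so that $V_s$ contains the lowest root space. In $T$-equivariant
cohomology, write $[X_u]_T[X_v]_T=\sum_wC_{uv}^w[X_w]_T$, with
$C_{uv}^w\in\Ho_T^*(pt)$.

\begin{theo}\label{th:equiv}
The distributions of $G/P$ induce a filtration of $\Ho_T^*(G/P,\CC)$. The
associated graded ring is free over $\Ho_T^*(pt)$ on the Schubert classes. Its
structure constant is $C_{uv}^w$ if \eqref{eq:BK} holds for $i=1,\dots,s-1$,
and zero otherwise.
\end{theo}

This ring specializes to $(\Ho^*(G/P,\CC),\odot_0)$ when the equivariant
parameters vanish. If $G/P$ is cominuscule, it is the usual equivariant
cohomology ring.

\bigskip
\noindent{\bf Arbitrary fixed loci.}
Let $k=\CC$ and let the filtration be integrable. As in \cite{Res}, we combine
it with the Hodge filtration. Each upper set $I$ of
$\tilde\Gamma=\Gamma\times\ZZ$ then gives a subcomplex $F^IA_X$ of the de Rham
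complex $A_X$. We call the filtration {\it strict} if all the maps
$\Ho^*(F^IA_X)\to\Ho^*(X,\CC)$ are injective. In that case, the spectral
sequence of any chain of these subcomplexes degenerates at $E_1$.

\begin{theo}\label{th:loc}
Let $X$ be a smooth complex projective variety with an integrable
$\Gamma$-filtration preserved by $\Gm$. The components $Z_1,\dots,Z_r$ of the
fixed locus inherit integrable $\Gamma$-filtrations. There are elements
$\tilde\nu_j=(\nu_j,c_j)$ of $\tilde\Gamma$ and isomorphisms
$$
\Ho^m(F^IA_X)\ \simeq\ \bigoplus_{j=1}^r\Ho^{m-2c_j}(F^{I-\tilde\nu_j}A_{Z_j})
$$
for all upper sets $I$, compatible with inclusions. The filtration of $X$ is
strict, respectively compatible with Poincar\'e duality, if and only if that of
every $Z_j$ is.
\end{theo}

One might hope that both properties hold for every projective variety. This is
false, and we determine the dimension in which each of them starts to fail.

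\begin{theo}\label{th:sharp}
In the situation of Theorem~\ref{th:loc}, let $d=\max_j\dim Z_j$.
\begin{enumerate}
\item If $d\leq1$, the filtration is strict, and $\Gr\Ho^*(X,\CC)$ is the
algebra $\bigoplus_{p,q}\Ho^q(X,\ext^p\Gr\Omega^1)$.
\item If $d\leq2$, the filtration of $\Ho^*(X,\CC)$ is compatible with
Poincar\'e duality and comes from a decomposition.
\end{enumerate}
The first assertion fails for $d=2$, and the second fails for $d=3$.
\end{theo}

Two facts remain true with no group action. Poincar\'e duality holds once the
filtration is coarsened to a $\ZZ$-filtration (Proposition~\ref{prop:dual}).
Moreover, the graded fundamental class of \cite{Res} can be constructed without
the duality hypothesis (Section~\ref{sec:class}).

\bigskip
\noindent{\bf Known cases and related work.}
For the trivial filtration, the decomposition in Theorem~\ref{th:loc} is due to
Fujiki \cite{Fu} and Carrell-Sommese \cite{CS}, and the vanishing in
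Theorem~\ref{th:finite} over $\CC$ is due to Carrell-Lieberman \cite{CL}. For
complex $G/P$ this vanishing follows from the work of Bott and Kostant
\cite{Bo,Ko}. In that case, the second isomorphism of Theorem~\ref{th:finite}
is close to the description of $\odot_0$ by Lie algebra cohomology in
\cite[Theorem~43]{BK}, which Evens and Graham \cite{EG} extended to the whole
family of deformed products. The paper \cite{Res} also contains a conjecture,
proved for $G/B$ by Francone and Ressayre \cite{FR}; it is not considered here.

Studying an equivariant bundle through its local cohomology along the
Bia{\l}ynicki-Birula strata, and estimating the weights there, is a known
method: see Kempf \cite{Ke}, Wu \cite{Wu} and Teleman \cite{Te}. For a general
bundle it gives a spectral sequence and Morse inequalities. Our main step,
Theorem~\ref{th:bundle}, is that for {\it every} invariant subbundle of
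$\Omega^p$ it gives a direct sum decomposition, compatible with inclusions.

The theorem of \cite{CL} holds for any vector field with isolated zeros. Our
proof needs a torus, and we do not know whether Theorem~\ref{th:finite} has an
analogue in that generality.

\tableofcontents

\section{Infinitesimal filtrations}

\subsection{Definitions}\label{sec:def}

Throughout, $X$ is smooth, projective and irreducible of dimension $n$. The
lattice $\Gamma$ is ordered by a strictly convex rational polyhedral cone with
nonempty interior. A subset $I$ is an {\it upper set} if $\alpha\in I$ and
$\beta\ggeq\alpha$ imply $\beta\in I$.

\begin{defin}
A {\it $\Gamma$-filtration} of $X$ is a family of subbundles
$(F^\alpha\Omega^1)_{\alpha\in\Gamma}$ of $\Omega^1=\Omega^1_X$ with the
following property. There are $a_1,\dots,a_n\ggeq0$ in $\Gamma$ and, near each
point, a frame $(e_1,\dots,e_n)$ of $\Omega^1$ such that each
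$F^\alpha\Omega^1$ is spanned by the $e_i$ with $a_i\ggeq\alpha$. Such a frame
is {\it adapted}, and $a_i$ is the {\it degree} of $e_i$.
\end{defin}

Give $e_{i_1}\wedge\dots\wedge e_{i_p}$ the degree $a_{i_1}+\dots+a_{i_p}$. For
an upper set $I$, let $F^I\Omega^p$ be spanned by the monomials whose degree is
in $I$. This subbundle does not depend on the frame, since it is the sum of the
$F^{\alpha_1}\Omega^1\wedge\dots\wedge F^{\alpha_p}\Omega^1$ with
$\sum\alpha_i\in I$. We write $F^\beta$, $F^{\succ\beta}$ and
$F^{\not\lleq\beta}$ when $I$ is the set of elements $\ggeq\beta$,
$\succ\beta$ and $\not\lleq\beta$, respectively. Put
$\Gr^\beta\Omega^p=F^\beta\Omega^p/F^{\succ\beta}\Omega^p$. The direct sum of
these bundles is $\Gr\Omega^p=\ext^p\Gr\Omega^1$. The filtration is {\it
integrable} if $d(F^\alpha\Omega^1)\subset F^\alpha\Omega^2$ for all $\alpha$.

\begin{remark}
These are the algebraic infinitesimal $\Gamma$-filtrations coming from a
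decomposition of \cite{Res}, written on the cotangent side. Our $F^\beta$ is
the $F^{\lleq-\beta}$ of that paper. The decomposition is only required at each
point there. But an adapted basis at a point extends to an adapted frame nearby:
extend each vector inside the subbundle given by its degree, and compare ranks.
By Cartan's formula, our integrability condition is the condition on brackets
of \cite{Res}.
\end{remark}

For a subbundle $\cB\subset\Omega^p$, let $\cB^\perp\subset\Omega^{n-p}$ be its
orthogonal for the exterior product. Thus
$\Omega^{n-p}/\cB^\perp=\cB^*\otimes\omega_X$.

\subsection{Restriction to a fixed component}\label{sec:fixed}

Let $\Gm$ act on $X$. From now on, the word {\it weight} refers to this action.
Let $Z$ be a component of the fixed locus. It is smooth, and
$$
TX|_Z=TZ\oplus N^+\oplus N^-,
$$
where the three summands have zero, positive and negative weights. Let $c$ be
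the rank of $N^-$, and let $e$ be the weight of the line bundle
$\cL_Z=\det(N^-)^*$. All the weights of $\Omega_X^p|_Z$ are at most $e$, and the
part of weight $e$ is $\cL_Z\otimes\Omega_Z^{p-c}$. An invariant subbundle
$\cB\subset\Omega_X^p$ therefore determines a subbundle
$\cB_Z\subset\Omega_Z^{p-c}$ by
\begin{equation}\label{eq:BZ}
(\cB|_Z)_e=\cL_Z\otimes\cB_Z .
\end{equation}

\begin{lemma}\label{lem:restrict}
An invariant $\Gamma$-filtration of $X$ induces a $\Gamma$-filtration of $Z$,
which is integrable if that of $X$ is. Moreover,
$$
(F^I\Omega_X^p)_Z=F^{I-\nu}\Omega_Z^{p-c},
$$
where $\nu$ is the sum of the degrees in an adapted frame of $(N^-)^*$.
\end{lemma}

\begin{proof}
Locally on $Z$, choose a frame of weight vectors of each
$\Gr^\alpha\Omega^1_X|_Z$, and lift it to weight vectors of
$F^\alpha\Omega^1_X|_Z$. The matrix of these lifts in an adapted frame is block
triangular with invertible diagonal blocks. Hence they form an adapted frame of
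$\Omega^1_X|_Z$, which is a union of frames of $\Omega_Z^1$, $(N^+)^*$ and
$(N^-)^*$. This gives the filtration of $Z$ and the formula. Restriction of
forms commutes with $d$ and maps $F^\alpha\Omega_X^p$ onto
$F^\alpha\Omega_Z^p$, so integrability is inherited.
\end{proof}

\section{Infinitesimal filtration and cohomology}

No group acts in this section. In its first two subsections, $k=\CC$ and $X$
has an integrable $\Gamma$-filtration.

\subsection{The de Rham complex}

Let $A=A_X$ be the algebra of smooth complex forms, and let $H=\Ho^*(X,\CC)$.
Give $\tilde\Gamma=\Gamma\times\ZZ$ the product order. The second factor records
the holomorphic degree. For an upper set $I\subset\tilde\Gamma$, put
$I_p=\{\beta:(\beta,p)\in I\}$ and
$$
F^IA=\bigoplus_{p,q}A^{0,q}(F^{I_p}\Omega^p).
$$
This is a subcomplex, by integrability, the Leibniz rule and the inequalities
$a_i\ggeq0$. Its $p$-th column is the Dolbeault complex of $F^{I_p}\Omega^p$.
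The same formula with currents defines a complex $F^ID$. The inclusion
$F^IA\subset F^ID$ is a quasi-isomorphism, because it is one on each column.

Let $F^IH$ be the image of $\Ho^*(F^IA)$ in $H$. We have
$F^\gamma H\cdot F^\delta H\subset F^{\gamma+\delta}H$, and the graded algebra
is
$$
\Gr H=\bigoplus_{\gamma\in\tilde\Gamma}\Gr^\gamma H,\qquad
\Gr^\gamma H=F^\gamma H\Big/\sum_{\delta\succ\gamma}F^\delta H .
$$
Let $\Lambda$ be the finite set of pairs $(\beta,p)$ with
$\Gr^\beta\Omega^p\neq0$. The complex $F^IA$ depends only on $I\cap\Lambda$.

\begin{lemma}\label{lem:strict}
The filtration is strict if and only if
$\sum_{p,q}\dim\Ho^q(X,\Gr\Omega^p)=\dim H$. In this case,
\begin{equation}\label{eq:lattice}
F^IH\cap F^JH=F^{I\cap J}H,\qquad F^IH+F^JH=F^{I\cup J}H
\end{equation}
for all upper sets $I$ and $J$, and
$\Gr H\simeq\bigoplus_{p,q}\Ho^q(X,\Gr\Omega^p)$ as algebras.
\end{lemma}

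\begin{proof}
A maximal chain of upper sets of $\Lambda$ filters $A$, and the successive
quotients are the Dolbeault complexes of the bundles $\Gr^\beta\Omega^p$. The
equality of dimensions holds if and only if all the connecting maps of this
chain vanish, that is, if and only if all its inclusions are injective in
cohomology. Every upper set of $\Lambda$ belongs to a maximal chain, so the
first assertion follows.

Assume strictness. The exact sequence
$$
0\to F^{I\cap J}A\to F^IA\oplus F^JA\to F^{I\cup J}A\to0
$$
then remains exact in cohomology, which gives \eqref{eq:lattice}. In particular
$\sum_{\delta\succ\gamma}F^\delta H=F^{\succ\gamma}H$. Hence
$\Gr^\gamma H=\Ho^*(F^\gamma A/F^{\succ\gamma}A)$, and this identification
respects exterior products.
\end{proof}

\subsection{Poincar\'e pairing}

Put $\kappa=(a_1+\dots+a_n,n)$. If $I\subset\tilde\Gamma$ is an upper set, so is
$I^\vee=\{\kappa-\gamma:\gamma\notin I\}$.

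\begin{prop}\label{prop:dual}
The orthogonal of $F^IH$ for the Poincar\'e pairing is $F^{I^\vee}H$. In
particular, if $\tau:\tilde\Gamma\to\ZZ$ is linear and order preserving, the
graded ring of the filtration $(F^{\{\tau\geq m\}}H)_{m\in\ZZ}$ satisfies
Poincar\'e duality.
\end{prop}

\begin{proof}
In an adapted frame, one sees that
$(F^{I_p}\Omega^p)^\perp=F^{(I^\vee)_{n-p}}\Omega^{n-p}$. Integration over $X$
therefore maps $F^IA$ to the shifted dual of the complex $A/F^{I^\vee}A$. By
Serre duality, this map is a quasi-isomorphism on each column, hence a
quasi-isomorphism. So $\Ho^*(F^IA)\to H$ is the transpose of
$H\to\Ho^*(A/F^{I^\vee}A)$, whose kernel is $F^{I^\vee}H$. For the last
assertion, note that $\{\tau\geq m\}^\vee=\{\tau\geq\tau(\kappa)-m+1\}$.
\end{proof}

In particular, the orthogonal of $F^{\kappa-\gamma}H$ is
$F^{\not\lleq\gamma}H$. We thus obtain pairings
$\Gr^\gamma H\times\Gr^{\kappa-\gamma}H\to\CC$. Following \cite{Res}, the
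filtration is {\it compatible with Poincar\'e duality} if they are all
nondegenerate. By Proposition~\ref{prop:dual}, this is equivalent to
\begin{equation}\label{eq:PD}
F^\gamma H\cap F^{\not\lleq\gamma}H=\sum_{\delta\succ\gamma}F^\delta H
\qquad\text{for all }\gamma\in\tilde\Gamma .
\end{equation}

\begin{coro}\label{cor:PD}
Condition \eqref{eq:PD} holds if the filtration is strict, and also if $\Lambda$
is totally ordered. When it holds, the filtration of $H$ comes from a
decomposition: one has $H=\bigoplus_\gamma S^\gamma$ with
$F^\gamma H=\bigoplus_{\delta\ggeq\gamma}S^\delta$.
\end{coro}

\begin{proof}
The strict case follows from \eqref{eq:lattice}. Suppose that $\Lambda$ is
totally ordered. If $\gamma\in\Lambda$, both sides of \eqref{eq:PD} equal
$F^\delta H$, where $\delta$ is the successor of $\gamma$ in $\Lambda$. If
$\gamma\notin\Lambda$, the same holds with $\delta$ the least element of
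$\Lambda$ above $\gamma$. If there is no such $\delta$, both sides vanish.

Now assume \eqref{eq:PD}, and let $S^\gamma$ be a complement of
$\sum_{\delta\succ\gamma}F^\delta H$ in $F^\gamma H$. We have $F^\gamma H=0$
unless $\gamma\lleq\kappa$, and the intervals of $\tilde\Gamma$ are finite.
Descending induction gives $F^\gamma H=\sum_{\delta\ggeq\gamma}S^\delta$; note
that $F^0H=H$. In a nontrivial relation $\sum s_\delta=0$ with
$s_\delta\in S^\delta$, take $\gamma$ minimal with $s_\gamma\neq0$. Then
$s_\gamma\in F^{\not\lleq\gamma}H$, contradicting \eqref{eq:PD}. So the sum is
direct.
\end{proof}

\subsection{Fundamental classes}\label{sec:class}

Let $k$ be arbitrary. We use the following standard facts from duality theory
\cite{Ha,EZ}. Let $Y$ be a normal projective variety of dimension $m$, and let
$\omega_Y$ be the direct image of the canonical bundle of its smooth locus.
There is a trace map $\int_Y:\Ho^m(Y,\omega_Y)\to k$. If $i:Z\to Y$ is a smooth
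closed subvariety contained in the smooth locus, the Gysin map
$i_*:\Ho^{\dim Z}(Z,\omega_Z)\to\Ho^m(Y,\omega_Y)$ commutes with the traces, up
to sign. For smooth complex $Y$, the trace is integration, up to a universal
factor which we omit.

A subvariety $Y\subset X$ of codimension $c$ defines, through its
normalization, a linear form $\int_Y$ on $\Ho^{n-c}(X,\Omega^{n-c})$. Its Serre
dual is the class $[Y]\in\Ho^c(X,\Omega^c)$. With the usual signs,
$Y\mapsto[Y]$ is a ring morphism from the Chow ring to $\cH(X)$; see \cite{EZ}
and \cite[Section~3]{CR}.

\begin{lemma}\label{lem:class}
Let $\cB\subset\Omega^c$ be a subbundle that contains the determinant of the
conormal space of $Y$ at a general point of $Y$. Then $[Y]$ is in the image of
$\Ho^c(X,\cB)$.
\end{lemma}

\begin{proof}
Sections of $\cB^\perp$ restrict to zero on a dense open subset of $Y$. The
canonical sheaf of the normalization of $Y$ is torsion free. Hence $\int_Y$
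factors through $\Ho^{n-c}(X,\Omega^{n-c}/\cB^\perp)$, which is the Serre dual
of $\Ho^c(X,\cB)$.
\end{proof}

\begin{remark}
Let $k=\CC$, let the filtration be integrable, and take $\cB=F^\beta\Omega^c$.
The hypothesis says that the current of integration over $Y$ lies in
$F^{(\beta,c)}D$. So $[Y]\in F^{(\beta,c)}H$. Its image $[Y]_\odot$ in
$\Gr^{(\beta,c)}H$ satisfies $\int_X[Y]_\odot\wedge a=\int_Ya$ for every $a$ in
the complementary graded piece. This is the identity by which the graded
fundamental class is defined in \cite[Section~4.4]{Res}, where
$\beta=\rho(Y)-\rho(X)$ in the notation of that paper. No duality hypothesis is
needed to construct it.
\end{remark}

\section{Localization at the fixed points}

In this section $\Gm$ acts on $X$, with fixed components $Z_1,\dots,Z_r$. We
write $c_j$ and $\nu_j$ for the invariants of $Z_j$ defined in
Section~\ref{sec:fixed}.

\subsection{The Bia{\l}ynicki-Birula decomposition}

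Put $X_j^\pm=\{x\in X:\lim_{t\to0}t^{\pm1}x\in Z_j\}$. By \cite{BB}, these are
smooth locally closed subvarieties, with tangent bundle $TZ_j\oplus N^\pm$ along
$Z_j$. Locally over $Z_j$, the limit map $\pi^\pm:X_j^\pm\to Z_j$ is
equivariantly a product with a linear representation. We recall the proof of
the following known fact.

\begin{lemma}\label{lem:order}
The components can be numbered so that each $U_j=X_1^+\cup\dots\cup X_j^+$ is
open and $\overline{X_j^-}\setminus Z_j\subset U_{j-1}$.
\end{lemma}

\begin{proof}
Embed $X$ equivariantly in some $\PP(V)$. For $x=[v]$, let $l(x)\leq u(x)$ be
the least and the greatest weight occurring in $v$. The corresponding components
of $v$ give the limits of $tx$ at $0$ and $\infty$. On $Z_j$, both functions
equal a constant $w_j$; arrange that $w_1\leq\dots\leq w_r$. The sets
$\{l\geq w\}$ and $\{u\leq w\}$ are closed. The limit at $0$ is a morphism on
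$\{l=w_j\}$, so $X_j^+$ is closed in this set. Likewise $X_j^-$ is closed in
$\{u=w_j\}$. Hence $l>w_j$ on $\overline{X_j^+}\setminus X_j^+$, and $l<w_j$ on
$\overline{X_j^-}\setminus Z_j$.
\end{proof}

Over an affine open subset of $Z_j$, the functions on $X_j^+$ have weights
$\leq0$ and those on $X_j^-$ have weights $\geq0$. In both cases, the ideal of
$Z_j$ is the sum of the nonzero weight spaces. By the graded Nakayama lemma, an
equivariant vector bundle $\cV$ is generated there by homogeneous lifts of
generators of $\cV|_{Z_j}$. Since $\pi^+$ is affine, we obtain the following.

\begin{lemma}\label{lem:nak}
Let $\cV$ be an equivariant vector bundle on $X_j^+$ such that the weights of
$\cV|_{Z_j}$ are $\leq0$. Then the weights of $\Ho^q(X_j^+,\cV)$ are $\leq0$,
and restriction identifies its part of weight zero with
$\Ho^q(Z_j,(\cV|_{Z_j})_0)$.
\end{lemma}

\subsection{Invariant subbundles of $\Omega^p$}

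Let $\cB\subset\Omega_X^p$ be an invariant subbundle. Fix $j$, drop it from the
notation, and put $d=\dim Z$. Let $Y$ be the normalization of the closure in
$X\times Z$ of the graph of $\pi^-$. If $k=\CC$, replace $Y$ by a projective
resolution that is an isomorphism over the smooth locus. Then $Y$ has dimension
$c+d$, contains $X^-$ as a dense open subset, and has projections
$$
f:Y\to X,\qquad \pi:Y\to Z,
$$
with $f^{-1}(X^-)=X^-$. By Lemma~\ref{lem:order}, $f(Y)\subset U_j$ and
$f^{-1}(X^+)=Z$. The last equality holds for schemes, because $X^+$ and $X^-$
are transverse along $Z$.

\begin{lemma}\label{lem:orth}
If $a$ and $b$ are local sections of $\cB$ and of
$\cB_Z^\perp\subset\Omega_Z^{c+d-p}$, then $f^*a\wedge\pi^*b=0$ in $\omega_Y$.
\end{lemma}

\begin{proof}
Since $\omega_Y$ is torsion free, it suffices to work on $X^-$, over an affine
open subset of $Z$. There $\cB|_{X^-}$ is generated by homogeneous sections $a$
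of weight $\leq e$, and $\pi^*b$ has weight zero. The restriction of
$\omega_{X^-}$ to $Z$ is $\cL_Z\otimes\omega_Z$, which has weight $e$. So the
sections of $\omega_{X^-}$ have weights $\geq e$, and a section of weight $e$ is
determined by its restriction to $Z$. If $a$ has weight $<e$, the product is
therefore zero. If $a$ has weight $e$, then $a|_Z$ lies in $\cL_Z\otimes\cB_Z$,
so the product vanishes along $Z$ and is again zero.
\end{proof}

The exterior product thus induces a pairing
$$
\mu:f^*\cB\otimes\pi^*(\cB_Z^*\otimes\omega_Z)\longrightarrow\omega_Y .
$$
By Serre duality on $Z$, there is a unique linear map
$\Psi_j:\Ho^q(U_j,\cB)\to\Ho^{q-c}(Z,\cB_Z)$ such that
\begin{equation}\label{eq:Psi}
\int_Z\Psi_j(a)\cup b=\int_Y\mu(f^*a\cup\pi^*b)
\qquad\text{for all }b\in\Ho^{c+d-q}(Z,\cB_Z^*\otimes\omega_Z).
\end{equation}
We also write $\Psi_j$ for its composite with the restriction from $X$ to $U_j$.
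These maps are compatible with inclusions of invariant subbundles.

\begin{theo}\label{th:bundle}
For every invariant subbundle $\cB\subset\Omega^p_X$ and every $q$, the map
$$
(\Psi_1,\dots,\Psi_r):\Ho^q(X,\cB)\longrightarrow
\bigoplus_{j=1}^r\Ho^{q-c_j}(Z_j,\cB_{Z_j})
$$
is an isomorphism.
\end{theo}

\begin{proof}
We use the long exact sequences of rational $\Gm$-modules
\begin{equation}\label{eq:les}
\cdots\to\Ho^q_{X_j^+}(U_j,\cB)\to\Ho^q(U_j,\cB)\to\Ho^q(U_{j-1},\cB)\to\cdots
\end{equation}

\noindent{\it Step 1: the local cohomology.}
Fix $j$ as above. Let $\mathcal I$ be the ideal of $X^+$ in $U_j$, and let $\cN$
be its normal bundle. Since $X^+$ is smooth of codimension $c$, the local
cohomology sheaves of $\cB$ along $X^+$ vanish except in degree $c$. In this
degree, we get the increasing union of the sheaves
$\cK_m={\mathcal E}xt^c(\cO/{\mathcal I}^{m+1},\cB)$, and
$$
\cK_m/\cK_{m-1}=\cB|_{X^+}\otimes\det\cN\otimes(S^m\cN^*)^*\qquad(m\geq0).
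$$
We have $\cN|_Z=N^-$. By \eqref{eq:BZ}, the restriction of $\cB\otimes\det\cN$
to $Z$ has weights $\leq0$, and its part of weight zero is $\cB_Z$. For $m>0$,
the restriction of $\cK_m/\cK_{m-1}$ has only negative weights. Apply
Lemma~\ref{lem:nak} and pass to the direct limit. The weights of
$\Ho^q_{X^+}(U_j,\cB)$ are $\leq0$, and
\begin{equation}\label{eq:local}
\Ho^q_{X^+}(U_j,\cB)_0\simeq\Ho^{q-c}(X^+,\cB\otimes\det\cN)_0
\simeq\Ho^{q-c}(Z,\cB_Z).
\end{equation}
The first isomorphism is given by the Gysin map, and the second by restriction.

\smallskip
\noindent{\it Step 2: only the weight zero occurs.}
By Step~1 and \eqref{eq:les}, the weights of $\Ho^q(X,\cB)$ are $\leq0$. The
same argument for the inverse action shows that they are $\geq0$.

\smallskip
\noindent{\it Step 3: the sequences split in weight zero.}
Let $i:X^+\to U_j$ and $i':Z\to Y$ be the inclusions. Take
$a_0\in\Ho^{q-c}(Z,\cB_Z)$, and let $a_1$ be the corresponding element of the
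middle term of \eqref{eq:local}. Local equations of $X^+$ pull back by $f$ to a
regular sequence defining $Z$ in the smooth locus of $Y$. The Gysin maps are
computed by the Koszul complexes of these equations, so
$f^*i_*a_1=i'_*a_0$. Here $\cB_Z$ is viewed as a subbundle of
$\cB|_Z\otimes\det N^-$. Along $Z$, the pairing $\mu$ induces the evaluation
pairing between $\cB_Z$ and $\cB_Z^*\otimes\omega_Z$, up to sign. The projection
formula and the compatibility of the traces give
$$
\int_Y\mu(f^*i_*a_1\cup\pi^*b)=\pm\int_Yi'_*(a_0\cup b)=\pm\int_Za_0\cup b,
$$
with signs depending only on the degrees. Hence $\Psi_j(i_*a_1)=\pm a_0$.

So, in weight zero and for every $q$, the first map of \eqref{eq:les} has the
left inverse $\pm\Psi_j$. The connecting maps therefore vanish in weight zero,
and $\Psi_j$ together with restriction gives an isomorphism
$$
\Ho^q(U_j,\cB)_0\simeq\Ho^{q-c_j}(Z_j,\cB_{Z_j})\oplus\Ho^q(U_{j-1},\cB)_0 .
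$$
We conclude by induction on $j$ and Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{th:loc}}

Let $k=\CC$, so that the varieties $Y_j$ are smooth. The filtrations of the
$Z_j$ are given by Lemma~\ref{lem:restrict}. For a smooth form $a$ on $X$,
define a current on $Z_j$ by
$$
\psi_j(a):b\longmapsto\int_{Y_j}f^*a\wedge\pi^*b .
$$
The map $\psi_j$ commutes with $d$, by Stokes' formula, and lowers the bidegree
by $(c_j,c_j)$. A current has values in a subbundle of $\Omega_{Z_j}^{p-c_j}$ if
and only if it vanishes on the forms with values in the orthogonal subbundle.
Lemmas~\ref{lem:restrict} and~\ref{lem:orth} therefore give a morphism of
complexes
$$
(\psi_1,\dots,\psi_r):F^IA_X\longrightarrow
\bigoplus_jF^{I-\tilde\nu_j}D_{Z_j}[-2c_j].
$$
By \eqref{eq:Psi}, on the cohomology of the $p$-th column it induces the map of
Theorem~\ref{th:bundle} for $\cB=F^{I_p}\Omega^p$. Hence it is a
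quasi-isomorphism. This gives the isomorphisms of the theorem. They are
compatible with inclusions, since $\psi_j$ does not depend on $I$.

Strictness and condition \eqref{eq:PD} depend only on the system of maps
$\Ho^*(F^IA)\to H$. Each is unchanged by a translation of $\tilde\Gamma$, and
each holds for a direct sum of such systems if and only if it holds for every
summand. This proves the last assertion.\qed

\section{Isomorphism with the Belkale-Kumar product}

In this section the fixed points are isolated.

\subsection{The basis of cells}

\begin{prop}\label{prop:basis}
Let $\cB\subset\Omega^p$ be an invariant subbundle. Then $\Ho^q(X,\cB)=0$ for
$q\neq p$. The space $\Ho^p(X,\cB)$ embeds in $\Ho^p(X,\Omega^p)$, and the
$\sigma_x$ such that $c(x)=p$ and $\cL_x\subset\cB|_x$ form a basis of it.
\end{prop}

\begin{proof}
For $Z=\{x\}$, the space $\cB_Z$ is $k$ if $c(x)=p$ and $\cL_x\subset\cB|_x$,
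and it is zero otherwise. Theorem~\ref{th:bundle}, applied to $\cB$ and to
$\Omega^p$, gives the vanishing, the injectivity and the dimension of
$\Ho^p(X,\cB)$.

By Lemma~\ref{lem:order}, $\overline{X_x^+}$ and $\overline{X_y^-}$ are disjoint
if $y$ precedes $x$. If $y=x$, they meet only at $x$, and transversally. The
intersection matrix is thus unitriangular, and the $\sigma_x$ are linearly
independent.

Finally, suppose that $c(x)=p$ and $\cL_x\subset\cB|_x$. Let $\cN$ be the normal
bundle of $X_x^+$. The natural map $\det\cN^*\to(\Omega^p/\cB)|_{X_x^+}$ is an
invariant section of $(\Omega^p/\cB)\otimes\det\cN$. The fiber of this bundle at
$x$ has only negative weights, so the section vanishes by Lemma~\ref{lem:nak}.
Lemma~\ref{lem:class} now gives $\sigma_x\in\Ho^p(X,\cB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}

\noindent{\it First assertion.}
By Lemma~\ref{lem:restrict}, the line $\cL_x$ lies in $F^I\Omega^{c(x)}$ if and
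only if $\nu(x)\in I$. Proposition~\ref{prop:basis} therefore describes the
cohomology of every $F^I\Omega^p$. The long exact sequence for
$F^{\succ\beta}\Omega^p\subset F^\beta\Omega^p$ shows that
$\Ho^q(X,\Gr^\beta\Omega^p)=0$ for $q\neq p$. It also gives
\begin{equation}\label{eq:gr}
\bigoplus_p\Ho^p(X,\Gr^\beta\Omega^p)=
F^\beta\cH(X)\Big/\sum_{\beta'\succ\beta}F^{\beta'}\cH(X)=\Gr^\beta\cH(X).
\end{equation}

\smallskip
\noindent{\it Second assertion.}
The identification \eqref{eq:gr} respects products, which gives the second
isomorphism. Poincar\'e duality follows from Serre duality, since
$\ext^n\Gr\Omega^1=\omega_X$.

The images of the $\sigma_x$ in the spaces $\Gr^{\nu(x)}\cH(X)$ form a basis of
$\Gr\cH(X)$. As the filtration is multiplicative, the first assertion gives
\begin{equation}\label{eq:ineq}
c_{xy}^z\neq0\ \Longrightarrow\ \nu(z)\ggeq\nu(x)+\nu(y),
\end{equation}
and the graded product keeps exactly the terms for which equality holds. It
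remains to show that, if $c_{xy}^z\neq0$, this equality implies
$m_\alpha(z)=m_\alpha(x)+m_\alpha(y)$ for all $\alpha$. The converse is clear.

Choose an order preserving linear form $\tau:\Gamma\to\ZZ$ that separates the
distinct elements among $a_1,\dots,a_n$. It exists because the cone is strictly
convex. For $l\geq0$, put $r_l(x)=\sum_{\tau(\alpha)\geq l}m_\alpha(x)$.
Consider the invariant $\ZZ$-filtration of $X$ that has degree $1$ on the
subbundle $F^{\{\tau\geq l\}}\Omega^1$ and degree $0$ on the quotient. For this
filtration, \eqref{eq:ineq} reads
$$
r_l(z)\geq r_l(x)+r_l(y).
$$
For $l=0$ this is an equality, since $r_0(x)=c(x)$. Moreover
$\sum_{l\geq1}r_l(x)=\tau(\nu(x))$. So if $\nu(z)=\nu(x)+\nu(y)$, equality holds
for every $l$. Taking successive differences gives the claim.

\smallskip
\noindent{\it Third assertion.}
Consider the differential graded subalgebra
$$
C=\bigoplus_{q<p}A^{p,q}\ \oplus\ \bigoplus_p\left(A^{p,p}\cap\ker\bar\partial\right)
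$$
of $A$. Its first summand is an ideal. Map this ideal to zero, and map a
$\bar\partial$-closed $(p,p)$-form to its Dolbeault class. This defines a
morphism of differential graded algebras $C\to\cH(X)$. For each upper set
$I\subset\tilde\Gamma$, we get morphisms of double complexes
$$
F^IA\ \longleftarrow\ C\cap F^IA\ \longrightarrow\
\bigoplus_p\Ho^p(X,F^{I_p}\Omega^p).
$$
The $p$-th column of the middle term is the truncation in degrees $\leq p$ of
the Dolbeault complex of $F^{I_p}\Omega^p$. By Proposition~\ref{prop:basis},
that complex has cohomology only in degree $p$. Both arrows are therefore
quasi-isomorphisms on each column, hence quasi-isomorphisms.\qed

\subsection{The case of $G/P$}\label{sec:GP}

Let $G$ be semisimple over $k$. Let $\Gamma$ be the character group of $Z_L$,
ordered by the cone generated by the restrictions of the positive roots. Let
$-\alpha_i$ be the character of $Z_L$ on $V_i$. The subspaces
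$\bigoplus_{\alpha_i\ggeq\alpha}V_i^*$ of the cotangent space at $P/P$ are
$P$-stable, so they define a $G$-invariant $\Gamma$-filtration. Over $\CC$, this
is the integrable filtration of \cite{Res}.

Let $\Gm$ act through a dominant regular cocharacter of $T$. The cells are the
Schubert cells. Translating by $w^{-1}$ gives
$$
m_{\alpha_i}(wP/P)=\dim V_i-\dim T_w^i .
$$
Hence the conditions in \eqref{eq:odot} are the conditions \eqref{eq:BK}. The
structure constants of the Chow ring of $G/P$ do not depend on $k$ \cite{De}.
Theorem~\ref{th:finite} therefore gives, in every characteristic,
$$
(\Ho^*((G/P)_\CC,\ZZ),\odot_0)\otimes k\ \simeq\ \Gr\cH(G/P)\ \simeq\
\bigoplus_{p,q}\Ho^q(G/P,\ext^p\Gr\Omega^1).
$$
For $k=\CC$, its third assertion gives \cite[Theorem~1]{Res}.

\subsection{Proof of Theorem~\ref{th:equiv}}

Identify $T$ with $\Gm^{\,\ell}$ and fix $N\geq1$. Put
$E=(\CC^{N+1}\setminus\{0\})^\ell$ and
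$$
X_N=(E\times G/P)/T\longrightarrow(\PP^N)^\ell,
$$
where $T$ acts diagonally. The cohomology of $X_N$ agrees with
$\Ho_T^*(G/P,\CC)$ in degrees at most $2N$. The hyperplane classes
$t_1,\dots,t_\ell$ correspond to generators of $\Ho_T^*(pt)$. For
$J=(j_1,\dots,j_\ell)\in\{0,\dots,N\}^\ell$, consider the open set where the
coordinate of index $j_i$ in the $i$-th factor is nonzero for every $i$.
Normalizing these coordinates to $1$ identifies it with
$\CC^{N\ell}\times G/P$.

Put $\theta=\alpha_s$. It is the restriction of the highest root, so
$\theta\ggeq\alpha_i$ for every $i$. On each chart, take the product of the
filtration of $G/P$ with the filtration of $\CC^{N\ell}$ in which all $1$-forms
have degree $\theta$. A change of chart acts on the fibers through $T$. It
therefore preserves the filtration of the $1$-forms modulo those coming from the
base. The latter have the greatest degree, so the product filtrations glue. The
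resulting $\Gamma$-filtration of $X_N$ is integrable, as one sees on each chart.

Let $\Gm$ act on each $\CC^{N+1}$ with weights $0,1,\dots,N$, and on $G/P$
through a cocharacter $\lambda$ of $T$. In the chart of index $J$, the action on
the factor $G/P$ is through $\lambda-J$. Choose $\lambda$ so that all these
cocharacters are dominant and regular. The fixed points of $X_N$ are then
indexed by the pairs $(J,w)$. The closure of the corresponding cell is
$(E_J\times X_w)/T$, where $E_J$ is defined by the vanishing of the first $j_i$
coordinates in the $i$-th factor. Its class is
$t_1^{j_1}\cdots t_\ell^{j_\ell}[X_w]_T$, and
$$
m_{\alpha_i}(J,w)=\dim V_i-\dim T_w^i+
\begin{cases}0&\text{if }i<s,\\ j_1+\dots+j_\ell&\text{if }i=s.\end{cases}
$$

Apply Theorem~\ref{th:finite}. Its description of the filtration by a basis
shows that, in each cohomological degree, the filtration is independent of $N$
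for $N$ large. This defines the filtration of $\Ho_T^*(G/P,\CC)$. In
\eqref{eq:odot}, the conditions for $i<s$ are the equalities \eqref{eq:BK}. The
condition for $i=s$ follows from them and from the equality of cohomological
degrees. In particular, multiplication by the $t_i$ is unchanged in the graded
ring. The theorem follows.\qed

\section{The case of fixed loci of small dimension}

In this section $k=\CC$, and we prove Theorem~\ref{th:sharp}.

\subsection{Curves and surfaces}

Let $Z$ be a smooth projective variety with an integrable $\Gamma$-filtration.
If $\Gr\Omega_Z^1\simeq\Omega_Z^1$, the filtration is strict, by
Lemma~\ref{lem:strict} and the Hodge decomposition. This applies when
$\dim Z\leq1$. The first assertion of Theorem~\ref{th:sharp} follows from
Theorem~\ref{th:loc} and Lemma~\ref{lem:strict}.

Let $Z$ be a surface, with degrees $a_1$ and $a_2$. If they are incomparable,
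then $\Omega_Z^1=F^{a_1}\Omega_Z^1\oplus F^{a_2}\Omega_Z^1\simeq\Gr\Omega_Z^1$,
and the filtration is strict. If $a_1\lleq a_2$, then $\Lambda$ is the chain
$$
(0,0)\prec(a_1,1)\lleq(a_2,1)\prec(a_1+a_2,2).
$$
In both cases \eqref{eq:PD} holds, by Corollary~\ref{cor:PD}. The second
assertion follows from Theorem~\ref{th:loc} and Corollary~\ref{cor:PD}.

\subsection{Optimality}

We give two examples, on which $\Gm$ acts trivially. By Theorem~\ref{th:loc},
their products with $\PP^1$ are examples with a nontrivial action and the same
value of $d$. Let $z$ be the affine coordinate of $\PP^1$. We write $\cO(m)$ for
the pullback of $\cO_{\PP^1}(m)$.

\begin{prop}
Let $E$ be an elliptic curve. Then $\PP^1\times E$ has an integrable
$\ZZ$-filtration that is not strict.
\end{prop}

\begin{proof}
Let $dw$ be a nonzero holomorphic form on $E$. In $\Omega^1=\cO(-2)\oplus\cO$,
the form $z\,dz+dw$ spans a line subbundle $M$. Near $z=\infty$, with $y=1/z$,
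this subbundle is spanned by $y^3(z\,dz+dw)=-dy+y^3dw$. Hence $M\simeq\cO(-3)$
and $\Omega^1/M\simeq\cO(1)$.

Give $M$ the degree $2$ and the quotient the degree $1$. Then $\Omega^2$ has
degree $3$, so the filtration is integrable. By the K\"unneth formula, the total
cohomology of $\Gr\Omega^1$ has dimension $8$, whereas that of $\Omega^1$ has
dimension $4$. Since $\Gr\Omega^p=\Omega^p$ for $p=0,2$, the filtration is not
strict, by Lemma~\ref{lem:strict}.
\end{proof}

\begin{prop}
Let $S$ be an abelian surface. Then $\PP^1\times S$ has an integrable
$\ZZ^2$-filtration such that the filtration of the cohomology is not compatible
with Poincar\'e duality and does not come from a decomposition.
\end{prop}

\begin{proof}
Let $dw_1,dw_2$ be a basis of the holomorphic $1$-forms on $S$. Then
$\Omega^1=M_1\oplus\cO^2$, where $M_1$ is the pullback of $\Omega^1_{\PP^1}$.
The vector fields $\partial_z$ and $z^2\partial_z$ have no common zero on
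$\PP^1$. They define a map
$$
\varphi:M_1\to\cO^2,\qquad dz\mapsto dw_1+z^2dw_2,
$$
which is injective on every fiber. Let $M_2$ be its graph. Then $M_1\oplus M_2$
is a subbundle of $\Omega^1$ of rank two.

Give $\ZZ^2$ the product order. Assign the degrees $(2,1)$ to $M_1$, $(1,2)$ to
$M_2$, and $(1,1)$ to $\Omega^1/(M_1\oplus M_2)$. The degrees of $\Omega^2$ are
all $\ggeq(2,2)$. So $F^\alpha\Omega^2=\Omega^2$ whenever
$F^\alpha\Omega^1\neq0$, and the filtration is integrable.

Put $\gamma_1=((2,1),1)$ and $\gamma_2=((1,2),1)$. Let $\eta$ be the pullback of
a volume form of $\PP^1$, and let $h\neq0$ be its class. Since
$\eta\in A^{0,1}(M_1)$, we have $h\in F^{\gamma_1}H$. Since
$\Ho^1(\PP^1,\cO)=0$, there is a form $\xi=g_1dw_1+g_2dw_2$, with $g_1$ and
$g_2$ smooth on $\PP^1$, such that $\bar\partial\xi=\varphi(\eta)$. The closed
form
$$
\eta+d\xi=(\eta+\varphi(\eta))+\partial\xi
$$
lies in $A^{0,1}(M_2)\oplus A^{2,0}$. Hence $h\in F^{\gamma_2}H$ as well.

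If $\delta\succ\gamma_1$, every form in $F^\delta A$ has holomorphic degree at
least $2$. As $h$ is of type $(1,1)$, it does not belong to
$\sum_{\delta\succ\gamma_1}F^\delta H$. Since $\gamma_2\not\lleq\gamma_1$,
condition \eqref{eq:PD} fails at $\gamma_1$. Finally, if the filtration came from
a decomposition, then $F^{\gamma_1}H\cap F^{\gamma_2}H$ would be the sum of the
summands of degree above both $\gamma_1$ and $\gamma_2$. It would be contained in
$\sum_{\delta\succ\gamma_1}F^\delta H$, which is not the case.
\end{proof}

\end{document}
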